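\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rhc}{Reverse Hypercontractive Inequality}
\newtheorem*{twopoint}{Symmetrized Two-Point Inequality}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\Ecorr}{\E_{\substack{(\bx,\by)\\ \rho\text{-corr'd}}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\proves}[1]{\vdash_{#1}}
\newcommand{\FR}[2]{\mathrm{FR}^{#1}_{#2}}

\begin{document}

\title{Reverse hypercontractivity in SOS via Bernoulli's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
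\maketitle

\begin{abstract}
We give a short proof of the theorem of Kauers, O'Donnell, Tan, and Zhou that the reverse hypercontractive inequality holds in the sum-of-squares (SOS) proof system: for $\rho$-correlated strings $(\bx,\by)$ with $0\le\rho\le 1-\frac1{2k}$, the degree-$4k$ polynomial $\E[f(\bx)^{2k}g(\by)^{2k}]-\E[f]^{2k}\E[g]^{2k}$ is a sum of squares. The original proof depends on computer algebra. Ours uses Bernoulli's inequality and two terms of a binomial expansion. It produces the squares explicitly, and it works on every finite product probability space with the same sharp range of~$\rho$. We also include a self-contained derivation of the application to Frankl--R\"odl graphs.
\end{abstract}

\section{Introduction}

Reverse hypercontractivity limits how well two nonnegative functions can avoid each other on correlated inputs. It was discovered by Borell~\cite{Bor82}. We are interested in the two-function form due to Mossel, O'Donnell, Regev, Steif, and Sudakov~\cite{MOR+06}, in which $\|f\|_q$ stands for $\E[f^q]^{1/q}$.

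\begin{rhc}
Suppose $0<q\le1$ and $0\le\rho\le1-q$, and let $(\bx,\by)$ be $\rho$-correlated strings in $\bn$. Then all $f,g:\bn\to\R^{\ge0}$ satisfy $\E[f(\bx)g(\by)]\ge\|f\|_q\|g\|_q$.
\end{rhc}

\subsection{Sum-of-squares proofs of reverse hypercontractivity}

When an inequality has a low-degree proof in the SOS system of Grigoriev and Vorobjov~\cite{GV01}, semidefinite relaxations can take advantage of it. This motivated the SOS proofs of forward hypercontractivity in~\cite{BBH+12,OZ13}. The reverse inequality becomes a polynomial statement on taking $q=\frac1{2k}$ and applying it to $f^{2k}$ and $g^{2k}$. The main result of Kauers, O'Donnell, Tan, and Zhou is that this statement too has an SOS proof.

\begin{theorem}[\cite{KOTZ16}]\label{thm:kotz}
For $k\in\N^+$ and $0\le\rho\le1-\frac1{2k}$, the inequality
\[
\Ecorr[f(\bx)^{2k}g(\by)^{2k}]\ \ge\ \E[f]^{2k}\E[g]^{2k}
\]
has a degree-$4k$ SOS proof in the indeterminates $f(x),g(x)$, $x\in\bn$.
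\end{theorem}

\paragraph{Previous work.}
The difficulty lies entirely in the case $n=1$. There the authors of~\cite{KOTZ16} normalize $f(\pm1)=1\pm a$ and $g(\pm1)=1\pm b$, put $r=a-b$, $s=a+b$, $t=ab$, and eliminate $r$ through $r^2=s^2-4t$. This leaves a polynomial in $s^2$, and they show that each of its $k+1$ coefficients is a nonnegative polynomial in~$t$. The constant coefficient requires Zeilberger's algorithm, trigonometric estimates in two ranges of~$t$, and the reverse hypercontractive inequality itself. The other coefficients require a recurrence that was guessed by computer and certified by a Gr\"obner basis calculation. (They report that Nazarov independently proved the nonnegativity of these other coefficients.) Their paper closes by asking for a more elegant ``human proof''. We know of no later simplification. There are elementary calculus proofs of the numerical inequality, such as the one in~\cite[Appendix~A.2]{Far26}, but these do not supply a sum of squares.

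\subsection{Our results}

We prove Theorem~\ref{thm:kotz} by hand, with no case analysis and no appeal to outside results. Even the fact that nonnegative univariate polynomials are SOS is not needed. The whole argument consists of Lemmas~\ref{lem:bernoulli} and~\ref{lem:jensen} and Section~\ref{sec:reverse}.

\paragraph{The idea.}
Let $n=1$, let $\bx,\bz$ be \emph{independent}, and symmetrize the product $f(\bx)g(\bz)$:
\[
\bV=\tfrac12\bigl(f(\bx)g(\bz)+f(\bz)g(\bx)\bigr).
\]
We place $\E[\bV^{2k}]$ between the two sides of the inequality. It dominates the right side by Jensen's inequality. The left side is a mixture of $\E[f^{2k}g^{2k}]$ and $\E[f^{2k}]\E[g^{2k}]$, with weights $\rho$ and $1-\rho$. Bernoulli's inequality bounds the amount by which the first of these can fall below $\E[\bV^{2k}]$, and the binomial theorem shows that the second exceeds $\E[\bV^{2k}]$ by at least $2k-1$ times that bound. The surplus covers the deficit when $\rho\le(2k-1)(1-\rho)$, which is exactly the hypothesis.

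Nothing here is special to bits, so we prove the theorem for all finite product spaces. That reverse hypercontractivity holds uniformly over such spaces was discovered, outside of SOS, by Mossel, Oleszkiewicz, and Sen~\cite{MOS13}.

\paragraph{Sources of the ingredients.}
The induction on $n$ is the one in~\cite{KOTZ16}. Our change of variables and binomial expansion also appear there: the quantities $V$ and $R$ of Section~\ref{sec:twopoint} specialize to $1-t$ and $r$, and identity~\eqref{eq:product} specializes to $r^2=s^2-4t$. The new step is the comparison with $V^{2k}$, which lets us discard all higher powers of $R$ before using that identity. Symmetrization with an independent copy is a standard device. For positive real numbers, our two-point inequality follows from a known comparison of power means with generalized Heronian means~\cite{Jan01,LLC12}, which we do not use.

\paragraph{Application to Frankl--R\"odl graphs.}
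Theorem~\ref{thm:kotz} was used in~\cite{KOTZ16} to certify that Frankl--R\"odl graphs have no large independent sets. That deduction quotes an eigenvalue estimate from the manuscript~\cite{BHM12}. In Section~\ref{sec:fr} we repeat the deduction with a short proof of a sufficient estimate, so that the application is self-contained as well. The proof of Theorem~\ref{thm:kotz} does not depend on that section.

\section{Preliminaries}

\paragraph{SOS notation.}
A real polynomial is \emph{SOS} if it is a sum of squares of real polynomials. We write $P\succeq Q$ when $P-Q$ is SOS. This relation is transitive. It is preserved by addition, by multiplication by squares and nonnegative constants, and by substituting polynomials for the indeterminates. In particular it is preserved by expectations over finite probability spaces. As in~\cite{OZ13,KOTZ16}, the notation $\proves{D}P\ge Q$ means that $P\succeq Q$ and $\deg(P-Q)\le D$.

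\paragraph{Correlated strings.}
Let $(\Omega,\pi)$ be a finite probability space and let $0\le\rho\le1$. To generate \emph{$\rho$-correlated} strings $(\bx,\by)$ in $\Omega^n$, draw $\bx\sim\pi^{\otimes n}$; then, independently for each~$i$, let $\by_i$ be a copy of $\bx_i$ with probability~$\rho$ and a fresh sample from $\pi$ otherwise. For uniform $\pm1$ bits this is the usual notion, with $\E[\bx_i\by_i]=\rho$. We abbreviate $\E_{\bx\sim\pi^{\otimes n}}[f(\bx)]$ to $\E[f]$.

\paragraph{Two textbook inequalities.}
We need to know that the inequalities of Bernoulli and Jensen hold in SOS form.

\begin{lemma}[Bernoulli]\label{lem:bernoulli}
For $k\in\N^+$ and indeterminates $X,V$,
\[
X^{2k}\ \succeq\ V^{2k}+kV^{2k-2}(X^2-V^2).
\]
\end{lemma}
\begin{proof}
The difference $B_k$ of the two sides satisfies $B_1=0$ and $B_{k+1}=X^2B_k+kV^{2k-2}(X^2-V^2)^2$.
\end{proof}

\begin{lemma}[Jensen]\label{lem:jensen}
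If $k\in\N^+$ and $\bV$ is a random polynomial with finitely many possible values, then $\E[\bV^{2k}]\succeq\E[\bV]^{2k}$.
\end{lemma}
\begin{proof}
With $M=\E[\bV]$, Lemma~\ref{lem:bernoulli} gives
\[
\E[\bV^{2k}]-M^{2k}\ \succeq\ kM^{2k-2}\E[\bV^2-M^2]\ =\ kM^{2k-2}\E[(\bV-M)^2]\ \succeq\ 0.\qedhere
\]
\end{proof}

\section{Reverse hypercontractivity in SOS}\label{sec:reverse}

Here is the full statement that we prove. Theorem~\ref{thm:kotz} is the case of the uniform distribution on $\Omega=\{-1,1\}$.

\begin{theorem}\label{thm:main}
Fix a finite probability space $(\Omega,\pi)$, integers $k,n\ge1$, and $0\le\rho\le1-\frac1{2k}$. In the indeterminates $f(x),g(x)$, $x\in\Omega^n$, we have
\[
\proves{4k}\quad\Ecorr[f(\bx)^{2k}g(\by)^{2k}]\ \ge\ \E[f]^{2k}\E[g]^{2k}.
\]
\end{theorem}

Both sides have degree $4k$, so we only have to show that their difference is SOS. Keep $k$, $\rho$, and $(\Omega,\pi)$ fixed from now on. For $n=1$ the claim reads as follows.

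\begin{proposition}\label{prop:base}
In the indeterminates $f(x),g(x)$, $x\in\Omega$, we have
\[
\rho\,\E[f^{2k}g^{2k}]+(1-\rho)\,\E[f^{2k}]\E[g^{2k}]\ \succeq\ \E[f]^{2k}\E[g]^{2k}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:base}]
We use induction on $n$. For $n>1$ and $a\in\Omega$, define the linear forms $F(a)=\E[f(\bx)\mid\bx_n=a]$ and $G(a)=\E[g(\by)\mid\by_n=a]$, obtained by averaging over the first $n-1$ coordinates. Apply the induction hypothesis for each fixed value of $(\bx_n,\by_n)$, and then apply Proposition~\ref{prop:base} to $F$ and $G$:
\[
\E[f(\bx)^{2k}g(\by)^{2k}]\ \succeq\ \E[F(\bx_n)^{2k}G(\by_n)^{2k}]\ \succeq\ \E[F]^{2k}\E[G]^{2k}=\E[f]^{2k}\E[g]^{2k}.\qedhere
\]
\end{proof}

Proposition~\ref{prop:base} comes from averaging an inequality in four indeterminates.

\begin{twopoint}
For indeterminates $F_0,F_1,G_0,G_1$,
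\[
\rho\cdot\frac{(F_0G_0)^{2k}+(F_1G_1)^{2k}}2+(1-\rho)\cdot\frac{(F_0G_1)^{2k}+(F_1G_0)^{2k}}2\ \succeq\ \Bigl(\frac{F_0G_1+F_1G_0}2\Bigr)^{2k}.
\]
\end{twopoint}

\begin{proof}[Proof of Proposition~\ref{prop:base} from this inequality]
Draw $\bx,\bz\sim\pi$ independently, substitute
\[
(F_0,F_1,G_0,G_1)=(f(\bx),f(\bz),g(\bx),g(\bz)),
\]
and take expectations. The left side becomes the left side of the proposition. The right side becomes $\E[\bV^{2k}]$, where $\bV=\frac12(f(\bx)g(\bz)+f(\bz)g(\bx))$. Since $\E[\bV]=\E[f]\E[g]$, Lemma~\ref{lem:jensen} finishes the proof.
\end{proof}

\subsection{The Symmetrized Two-Point Inequality in SOS}\label{sec:twopoint}

\begin{proof}
Put
\[
X=F_0G_0,\qquad Y=F_1G_1,\qquad V=\tfrac12(F_0G_1+F_1G_0),\qquad R=\tfrac12(F_0G_1-F_1G_0).
\]
Then $F_0G_1=V+R$ and $F_1G_0=V-R$, so
\begin{equation}\label{eq:product}
XY=V^2-R^2.
\end{equation}
Using Lemma~\ref{lem:bernoulli} for $X$ and for $Y$, and then $\frac12(X^2+Y^2)\succeq XY$ together with~\eqref{eq:product}, we get
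\begin{equation}\label{eq:deficit}
\frac{X^{2k}+Y^{2k}}2\ \succeq\ V^{2k}+kV^{2k-2}\Bigl(\frac{X^2+Y^2}2-V^2\Bigr)\ \succeq\ V^{2k}-kV^{2k-2}R^2.
\end{equation}
By the binomial theorem,
\begin{equation}\label{eq:surplus}
\frac{(V+R)^{2k}+(V-R)^{2k}}2\ =\ \sum_{j=0}^k\binom{2k}{2j}V^{2k-2j}R^{2j}\ \succeq\ V^{2k}+(2k-1)kV^{2k-2}R^2.
\end{equation}
Add $\rho$ times~\eqref{eq:deficit} to $1-\rho$ times~\eqref{eq:surplus}. The left side is the one we want, and the right side is
\[
V^{2k}+(2k-1-2k\rho)\,k\,(V^{k-1}R)^2\ \succeq\ V^{2k},
\]
because $\rho\le1-\frac1{2k}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:kotz}.

\begin{remark}
The bound on $\rho$ is best possible unless $\pi$ is a point mass. Take a function $h$ of the first coordinate with mean $0$ and variance $1$, and let $f=1+\epsilon h$ and $g=1-\epsilon h$. The left side of Theorem~\ref{thm:main} minus the right side is then $2k(2k-1-2k\rho)\epsilon^2+O(\epsilon^3)$.
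\end{remark}

\section{The Frankl--R\"odl application in SOS}\label{sec:fr}

Suppose $d=(1-\gamma)n$ is an even integer. The graph $\FR n\gamma$, named after~\cite{FR87}, joins two points of $\bn$ when their Hamming distance is~$d$. A system of constraints $q_i\ge0$, $r_j=0$ \emph{proves $P\ge Q$ in degree $D$} if $P-Q=u_0+\sum_iu_iq_i+\sum_jv_jr_j$, where the $u_i$ are SOS, the $v_j$ are polynomials, and every summand has degree at most~$D$.

\begin{theorem}[\cite{KOTZ16}]\label{thm:fr}
There is a universal constant $C$ such that, whenever $\frac1{\log n}\le\gamma\le\frac14$ and $(1-\gamma)n$ is an even integer, the constraints
\[
f(x)^2=f(x)\ \text{ for all }x,\qquad f(x)f(y)=0\ \text{ for all edges $(x,y)$ of }\FR n\gamma,\qquad \E[f]\ge Cn^{-\gamma/10}
\]
prove $-1\ge0$ in degree $4\lceil\frac1{4\gamma}\rceil$.
\end{theorem}

The strategy, due to Benabbas, Hatami, and Magen~\cite{BHM12} and carried over to SOS in~\cite{KOTZ16}, is to compare a random edge with a pair of correlated strings. The following crude estimate is enough. For a finer comparison when $\gamma$ is fixed, see~\cite[Appendix~A]{Far26}.

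\begin{lemma}\label{lem:eigen}
In the setting of Theorem~\ref{thm:fr}, let $\bz\in\bn$ be uniform among the strings with exactly $d$ entries equal to $-1$. Put $\lambda_j=\E[\bz_1\cdots\bz_j]$ and $\sigma=2\gamma-1$. There is a universal constant $C_0\ge1$ such that
\[
|\lambda_j-\sigma^j-\sigma^{n-j}|\ \le\ \delta:=C_0n^{-1/3}\qquad(0\le j\le n).
\]
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Since $d$ is even we have $\lambda_j=\lambda_{n-j}$, so we may also assume $j\le n/2$. Let $\ell=\lceil n^{1/3}\rceil$. Then $|\sigma|^\ell\le(1-\gamma)^\ell\le e^{-\ell/\log n}=O(n^{-1/3})$, which disposes of the term $\sigma^{n-j}$. Comparing sampling with and without replacement shows that any $2\ell$ coordinates of $\bz$ are within total variation distance $\eta=\binom{2\ell}2/n=O(n^{-1/3})$ of independent bits of mean~$\sigma$. For $j\le\ell$ this gives $|\lambda_j-\sigma^j|\le2\eta$, as needed.

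For $j>\ell$ the term $\sigma^j$ is negligible too, and it remains to bound $\lambda_j$. Consider the disjoint pairs $(\bz_i,\bz_{j+i})$, $1\le i\le\ell$. On the strings where some pair has unequal entries, swapping the entries of the first such pair is an involution that negates $\bz_1\cdots\bz_j$. So $|\lambda_j|$ is at most the probability that all $\ell$ pairs have equal entries, which is at most
\[
(1-2\gamma(1-\gamma))^\ell+\eta\ \le\ (1-\gamma)^\ell+\eta\ =\ O(n^{-1/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fr}]
Let $k=\lceil\frac1{4\gamma}\rceil$ and $\rho=-\sigma=1-2\gamma\le1-\frac1{2k}$. Let $(\bx,\by)$ be $\rho$-correlated and independent of~$\bz$. Write $\chi_S(x)=\prod_{i\in S}x_i$ and $\widehat h(S)=\E[h\chi_S]$. Expanding in the basis $(\chi_S)$ gives
\[
\E[h(\bx)h(\bx\bz)]=\sum_S\lambda_{|S|}\widehat h(S)^2,\qquad \E[h(\bx)h(-\by)]=\sum_S\sigma^{|S|}\widehat h(S)^2,
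\]
where $\bx\bz$ is the coordinatewise product. Split $f$ by parity into $f_\pm=\frac12(1\pm\chi_{[n]})f$. Each $f_\pm(x)$ is either $f(x)$ or $0$, and $\widehat{f_\pm}(S)=\frac12(\widehat f(S)\pm\widehat f([n]\setminus S))$. By Lemma~\ref{lem:eigen} and Parseval's identity,
\begin{equation}\label{eq:compare}
\E[f(\bx)f(\bx\bz)]+\delta\E[f^2]\ \succeq\ \sum_S(\sigma^{|S|}+\sigma^{n-|S|})\widehat f(S)^2\ =\ 2\sum_\pm\E[f_\pm(\bx)f_\pm(-\by)].
\end{equation}

Now use the equality constraints, always in degree at most $4k$. The first term of~\eqref{eq:compare} vanishes, since $(\bx,\bx\bz)$ is an edge. We may replace $\E[f^2]$ by $1-\E[(1-f)^2]\preceq1$, and we may replace $f_\pm(\bx)f_\pm(-\by)$ by its $2k$th power. Apply Theorem~\ref{thm:main} to the functions $f_\pm(x)$ and $f_\pm(-y)$, and then Lemma~\ref{lem:jensen} with exponent $4k$. We find that the constraints prove, in degree $4k$,
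\[
\delta\ \ge\ 2\bigl(\E[f_+]^{4k}+\E[f_-]^{4k}\bigr)\ \ge\ 4(\E[f]/2)^{4k}.
\]
Finally take $C=2C_0$ and $\alpha=Cn^{-\gamma/10}$. The constraint $\E[f]\ge\alpha$ proves $\E[f]^{4k}\ge\alpha^{4k}$ in degree $4k$, by expanding in powers of $\E[f]-\alpha$. Since $4k\gamma\le1+4\gamma\le2$, we have $(\alpha/2)^{4k}\ge C_0n^{-1/5}\ge\delta$. We have therefore derived $\delta\ge4\delta$, which rescales to $-1\ge0$.
\end{proof}

\section{Conclusions}

Section~\ref{sec:reverse} supplies the human proof requested in~\cite{KOTZ16}. Every square in it is explicit; in particular, for rational $\rho$ and $\pi$ the certificate is a nonnegative rational combination of squares of rational polynomials. The symmetrization does rely on $f$ and $g$ carrying the same exponent. It would be interesting to find an equally direct argument giving the sharp range of $\rho$ for $\E[f(\bx)^{2k}g(\by)^{2l}]$ with $k\ne l$.

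\end{document}
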